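# Brownian motion without chaos or disorder: an invariance principle for forced staircase maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations suggest that one-dimensional maps of unit slope diffuse when spatial disorder is combined with a quasi-periodic force. We prove that such maps can produce Brownian motion with no disorder at all. For an explicit family of periodic staircases, the simplest with four steps per cell, and for a $C^\infty$-dense set of single-frequency forces, the rescaled trajectory converges to Brownian motion with a positive diffusion coefficient. The entropy vanishes and the derivatives of all iterates are uniformly bounded. We also show that, under weak forcing, every trajectory of the disordered model used in the simulations is bounded.

**Can a particle perform Brownian motion if its equation of motion never stretches a small displacement and its medium is perfectly periodic? Numerical work has long pointed to diffusion without chaos, but it can follow only finite times. Here we give an affirmative answer in the limit of infinite time. The randomness is produced at the rare instants when the particle grazes a discontinuity of the map.**

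## I. Introduction

The classical derivations of Brownian motion from deterministic dynamics, such as that for the periodic Lorentz gas [1], rest on exponential instability. Dettmann and Cohen [2] observed numerically that polygonal scatterers, which cause no such instability, can also lead to diffusion. A one-dimensional analogue, the forced random staircase, was introduced in Ref. [3]. From it, Cecconi, Cencini, Falcioni and Vulpiani [4] concluded that diffusion requires only a finite-size instability and a mechanism that suppresses periodic orbits. Their evidence is numerical and relies on random steps. When the steps are repeated periodically, a drift appears and eventually dominates the mean square displacement.

Rigorous results on models of this kind have remained limited. The periodic wind-tree billiard is superdiffusive [5], and the invariance principle for the random wind-tree process in Ref. [6] takes the density to zero. For the triangle map, the central limit theorem is a conjecture [7]. Step functions over circle rotations can have Gaussian sums, but on scales far below $\sqrt t$ [8].

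Two other lines of work do reach the diffusive scale at zero entropy. In the first, the observable is tailored to the dynamics [9–11]. In the second, a mixing action on a homogeneous space is driven by a slow cocycle [12,13]. This line has recently led Colbrook and Stepaniants [14] to a five-dimensional analytic flow of zero topological entropy with Brownian limits for all smooth observables. These smooth systems still stretch tangent vectors without bound, although subexponentially along typical orbits.

Our aim is to obtain Brownian motion for the position of a particle on a line, with finitely many steps per cell and no such stretching. We know of no earlier published result of this type. We first show that the disordered staircase contains traps (Sect. II). We then introduce periodic staircases and state the main theorem (Sect. III), identify the source of their randomness (Sect. IV), and prove the theorem (Sect. V). Section VI discusses the result and its limits.

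## II. Traps in the disordered staircase

All the models considered here have the form
$$x_{t+1}=x_t+v(x_t)+g_t, \tag{1}$$
where $v$ is a step function.

In Refs. [3,4] the first half of each unit cell is cut at $N-1$ uniform random points, $0=\xi_0<\dots<\xi_N=1/2$, independently in each cell. On $[\xi_{n-1},\xi_n)$ one sets $v=(\lambda-1)\xi_n$, and $v$ is antisymmetric about the centre of the cell. The force is $g_t=\varepsilon\cos\Omega t$. As $N\to\infty$, the unforced map tends to the chaotic map of slope $\lambda$,
$$x\mapsto x+(\lambda-1)\bigl(x-\lfloor x+\tfrac12\rfloor\bigr). \tag{2}$$

The simulations use $\lambda=2.46$ and show diffusion once $\varepsilon N$ exceeds a threshold. At small $\varepsilon$, this diffusion cannot last.

**Proposition 1.** *Let $2<\lambda<5/2$, and suppose that $G=|\varepsilon/(2\sin(\Omega/2))|$ satisfies $4G<\min(\lambda-2,\,5-2\lambda)$. For every $N$ and almost every disorder, all trajectories are bounded.*

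*Proof.* Put $Y_t=x_t-\varepsilon\sin(\Omega(t-\frac12))/(2\sin(\Omega/2))$. Then $|Y_t-x_t|\le G$ and $Y_{t+1}=Y_t+v(x_t)$. Let $J=(\lambda-1)/2$ be the largest jump and set $w=1-J-G-2\delta$. For small $\delta>0$ the hypotheses give
$$J-2G>\tfrac12,\qquad G+3\delta\le w,\qquad J+G-\tfrac12\le w .$$

Call an integer a *barrier* if $\xi_{N-1}<\delta$ in both adjacent cells. Almost surely there are barriers on both sides of every point. Consider one at the origin. We claim that the set
$$[-w,w]\ \cup\ [J-G,\,J+w]\ \cup\ [-J-w,\,-J+G]$$
is invariant for $Y$.

If $|Y_t|\le w$, then $|x_t|<1/2$. Suppose $x_t\ge0$, the other case being symmetric. Either the jump is $J$, and $Y$ lands in the second interval, or $x_t<\delta$ and the jump is at most $2\delta$, so that $Y$ stays in the first. If $Y_t$ lies in the second interval, then $1/2<x_t<1-\delta$. The jump is $-J$, and $Y$ returns to the first interval. The third interval is treated symmetrically.

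Finally, if $Y_t<-w$, a positive jump requires $x_t\le-1/2$, and it then ends at $Y_{t+1}\le J+G-1/2\le w$. Hence a barrier cannot be crossed from the left, and by symmetry not from the right. ∎

For $\lambda=2.46$ the hypothesis is $|\varepsilon|<0.04\,|\sin(\Omega/2)|$, however large $\varepsilon N$ may be. The conclusion also holds for periodically repeated disorder, with probability tending to one as the period grows. These barriers are exponentially rare in $N$, so there is no conflict with the simulations. To obtain diffusion at all times, however, we must change the staircase.

## III. A periodic staircase that diffuses

### A. The model and the main result

Let $v$ be a right-continuous step function of period one and mean zero, with finitely many steps per period. Write $\|\cdot\|$ for the distance to the nearest integer. We require three properties.

i) There are an integer $Q\ge3$, a permutation $\Pi$ of $\mathbb Z_Q$ and a real number $\beta$ such that
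$$Qv(x)\equiv\Pi(z)-z+\beta \pmod Q,\qquad z=\lfloor Qx\rfloor .$$
Moreover, $\|k\beta\|\ge ck^{-3/2}$ for some $c>0$ and all $k\ge1$.

ii) With $\rho(z)=z+1$, the commutator $\gamma=\Pi^{-1}\rho^{-1}\Pi\rho$ is a single cycle of length $Q$.

iii) For some $x_*\notin Q^{-1}\mathbb Z$, the jumps of $v$ at the points $x_*+k/Q$, $0\le k<Q$, are not all equal.

By i), the map taken modulo one permutes $Q$ equal intervals and then rotates them. It is therefore invertible and preserves length, like a billiard map.

For an example, take an integer $\lambda\ge2$, an integer $Q\ge3$ coprime to $\lambda(\lambda-1)$, and $\beta=\sqrt2$. Set
$$v(x)=\frac\beta Q+(\lambda-1)\Bigl(\frac{\lfloor Qx\rfloor}{Q}-\lfloor x+x_\circ\rfloor\Bigr),\qquad x_\circ=\frac{Q-1}{2Q}+\frac{\beta}{Q(\lambda-1)} . \tag{3}$$
This choice of $x_\circ$ makes the mean vanish. Here $\Pi(z)=\lambda z$ and $\gamma(z)=z+1-\lambda^{-1}$ in $\mathbb Z_Q$, and iii) holds with $x_*=-x_\circ$. There are $Q+1$ steps per cell, hence four when $\lambda=2$ and $Q=3$. As $Q\to\infty$ we recover the same chaotic map (2).

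The force has a single frequency:
$$g_t=g(\theta+t\alpha),\qquad g(\theta)=\frac{H(\theta+\alpha)-H(\theta)}{Q}, \tag{4}$$
with $H$ smooth and of period one. Its partial sums are bounded, so it causes no transport by itself.

Fix a smooth periodic $H_0$ with $|H_0''|+|H_0'''|>0$ everywhere. For instance, a suitable sinusoid gives $g=\varepsilon\cos2\pi\theta$, for any $\varepsilon\ne0$. Fix also a smooth function $0\le\chi\le1$, supported in $[-\frac12,\frac12]$ and equal to one on $[-\frac14,\frac14]$. We consider the waveforms
$$H(\theta)=H_0(\theta)+\sum_{j\ge j_0}\sigma_j\sum_{i=0}^{2^j-1}(a_{ji}+b_{ji}s)\,\chi(s),\qquad s=2^j\theta-i,\quad \sigma_j=2^{-j^{3/2}}, \tag{5}$$
extended periodically. The coefficients are independent and uniform on $[-1,1]$, and they are drawn once and for all. Random expansions of this type have been used for quasi-periodic Schrödinger operators [15].

As $j_0\to\infty$, $H\to H_0$ in $C^\infty$, uniformly in the coefficients. We take $j_0$ so large that $|H''|+|H'''|$ is uniformly bounded below. Let $K\ge1$ be a common Lipschitz constant of all these waveforms.

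**Theorem.** *Let $v$ satisfy i)–iii). For almost every $\alpha$, and every $H_0$ and $j_0$ as above, there is a finite function $D=D(H)\ge0$ with the following properties.*

*(a) For almost every $H$ and $\theta$, with only $x_0$ random and uniform in $[0,1)$,*
$$n^{-1/2}\bigl(x_{\lfloor ns\rfloor}-x_0\bigr)\ \Longrightarrow\ \sqrt{2D}\,B(s),\qquad 0\le s\le1,$$
*in Skorokhod space, where $B$ is standard Brownian motion.*

*(b) For almost every $H$, the mean square displacement at time $n$, averaged over $x_0$ and $\theta$, is $2Dn+o(n)$.*

*(c) $D>0$ with positive probability.*

*In particular, the forces that produce nondegenerate Brownian motion are $C^\infty$-dense among all smooth forces of mean zero.*

The last statement follows from the others. For Diophantine $\alpha$, every smooth force of mean zero has the form (4), and the admissible functions $H_0$ are dense.

### B. Reduction to a rotation

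Put $V(X)=v(X/Q)$. Let $U\subset[0,1)$ consist of $0$ and the fractional parts of the discontinuities of $V$, and let $\Lambda=U+\mathbb Z$. Write $X_t=Qx_t$ and $X_0=y_0+\psi+H(\theta)$, with $y_0$ an integer and $\psi\in[0,1)$. Property i) gives, modulo $Q$,
$$X_t\equiv y_t+\varphi_t,\qquad \varphi_t=\psi+t\beta+H(\theta+t\alpha),\qquad y_{t+1}=\Pi_{\lfloor\varphi_t\rfloor}(y_t), \tag{6}$$
where $\Pi_k=\rho^{-k}\Pi\rho^k$.

Thus the dynamics is a $Q$-point extension of the rotation $p\mapsto p+\omega$ of the two-torus, with $p=(\psi,\theta)$ and $\omega=(\beta,\alpha)$. Its Kolmogorov–Sinai entropy is zero. Away from discontinuities, $\partial x_t/\partial x_0=1$ and $|\partial x_t/\partial\theta|\le2K/Q$ for all $t$.

When $x_0$ is uniform, $y_0\in\mathbb Z_Q$ and $\psi$ are independent and uniform. We call the *symbol* at time $t$ the half-open interval between consecutive points of $\Lambda$ that contains $\varphi_t$. Both $y_{t+1}$ and $V(X_t)$ are determined by $y_t$ and this symbol.

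Split $V=\bar V+V^\circ$, where $\bar V(X)=Q^{-1}\sum_{k=0}^{Q-1}V(X+k)$. Then
$$x_n-x_0=S_n+R_n+O(1),\qquad S_n=\sum_{t<n}V^\circ(y_t+\varphi_t),\qquad R_n=\sum_{t<n}\bar V(\varphi_t). \tag{7}$$
We write $S_{t,t'}=S_{t'}-S_t$.

Below, $\langle\cdot\rangle$ is the average over $y_0$ alone. The expectation $\mathbb E$ and the norms $\|\cdot\|_r$ refer to $y_0$, $p$ and $H$ together. For each $H$ the increments of $S$ are stationary. Positive constants $c,C$ may change from line to line, but do not depend on the coefficients in (5).

For a point of the torus define
$$d(\psi,\theta)=\max\Bigl(\|\theta\|,\ \min_{u,u'\in U}\|\psi-u+u'\|\Bigr).$$
We assume that $\alpha$ satisfies
$$\|k\beta+l\alpha\|\ge c\max(|k|,|l|)^{-5/2},\qquad d(t\omega)\ge c|t|^{-2/3} \tag{8}$$
for all integer $(k,l)\ne0$ and $t\ne0$.

Both conditions hold for almost every $\alpha$ by the Borel–Cantelli lemma. For the second, i) shows that only $O(T^{5/9})$ integers $t\in[T,2T]$ bring $t\beta$ within $T^{-2/3}$ of $U-U$ modulo one. Each excludes a set of $\alpha$ of measure $O(T^{-2/3})$.

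The second condition in (8) bounds return times from below, and the first can be inserted in the Erdős–Turán–Koksma inequality [16]. It follows that any $k$ consecutive points of an orbit of the rotation include
$$\text{at most } C(1+kr^{3/2})\text{ points in a square of side } r, \tag{9}$$
$$k|I|+O(k^{3/4})\text{ points in a rectangle } I. \tag{10}$$

### C. The term $R_n$ is negligible

**Lemma 1.** *For every $H$, $\int R_n^2\,dp\le Cn^{14/15}$, and $\max_{k\le n}|R_k|=o(\sqrt n)$ for almost every $p$.*

*Proof.* Let $f_{kl}$ be the Fourier coefficients of $\bar V(\psi+H(\theta))$. They vanish for $k=0$, and
$$\int R_n^2\,dp\le\sum_{k,l}|f_{kl}|^2\min\bigl(n^2,\|k\beta+l\alpha\|^{-2}\bigr).$$
The coefficients of $\bar V$ are $O(1/|k|)$. Van der Corput's lemma [17], applied to the second or third derivative of $H$, then gives $|f_{kl}|\le C|k|^{-4/3}$.

For $|l|>2K|k|$, integration by parts gives $|f_{kl}|\le C|l|^{-10}$, and these terms contribute $O(1)$ by (8). For $T\le|k|<2T$ and $|l|\le4KT$, the numbers $k\beta+l\alpha$ are $cT^{-5/2}$-separated modulo one, from each other and from zero. They contribute at most $CT^{-8/3}\min(T^5,nT^{5/2})$. Summing over dyadic $T$ proves the first bound.

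Now decompose $[0,k)$ into dyadic intervals, and bound those shorter than $n^{1/4}$ trivially. The $L^2(dp)$ norm of $\max_{k\le n}|R_k|$ is at most
$$Cn^{1/4}+C\sum_{\text{dyadic }L\ge n^{1/4}}(n/L)^{1/2}L^{7/15}\le Cn^{1/2-1/120}.$$
The Borel–Cantelli lemma along dyadic $n$ completes the proof. ∎

## IV. Where does the randomness come from?

When $\varphi_t$ passes very close to a point of $\Lambda$, the symbol depends on the fine digits of a coefficient in (5). We show that these digits can be varied so as to change one symbol and no other.

For a large observation time $n$, set
$$j=\Bigl\lfloor\bigl(\tfrac1{100}\log_2n\bigr)^{2/3}\Bigr\rfloor,\qquad M=M(n)=2^j,\qquad \sigma=\sigma_j,\qquad \ell=\ell(n)=\lceil nM^{-1/2}\rceil .$$
Then $\log M$ is of order $(\log n)^{2/3}$, while $\sigma\ge n^{-1/100}$ and $M\sigma\to0$.

Call a shift $e$ of the torus *$n$-separated* if $d(e+t\omega)\ge n^{-3/4}$ for all $|t|<n$. We follow the orbit of $p$ for $n$ steps, possibly together with the orbit of $p+e$ for a fixed $n$-separated $e$.

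### A. Grazing passages as coin tosses

**Lemma 2.** *For large $n$ there is a $\sigma$-field $\mathcal G$, which determines $p$ and is independent of the initial states $y_0$, with the following properties.*

*Given $\mathcal G$, all symbols on the orbits are fixed except at certain undecided times. At each of these, an independent fair coin selects one of the two symbols adjacent to a point of $\Lambda$.*

*With probability at least $1-n^{-100}$, every window of $\ell$ consecutive times on either orbit contains, for each $u\in U$, at least $M^{1/4}$ undecided times associated with points of $u+\mathbb Z$.*

*Proof.* Fix $p$ and all coefficients except those of level $j$. Let $\tilde H$ be $H$ with level $j$ removed. That level consists of $M$ bumps, supported in disjoint strips of the torus. Distinct orbit points $q,q'$ satisfy $d(q-q')\ge\delta:=n^{-3/4}$.

Call an orbit point $q=(\psi_q,\theta_q)$ *active* if $\chi(s_q)>0$ for its strip and $\psi_q+\tilde H(\theta_q)$ is within $2\sigma$ of some $\zeta_q\in\Lambda$. Only active points have random symbols. If $(a,b)$ are the coefficients of the strip, the symbol of $q$ is decided by the sign of $a-a_q(b)$, where
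$$a_q(b)=r_q-bs_q,\qquad r_q=\frac{\zeta_q-\psi_q-\tilde H(\theta_q)}{\sigma\chi(s_q)} .$$

The active points lie within $2\sigma$ of finitely many $K$-Lipschitz graphs. Consider the number of active $q'$ with $d(q-q')\le r$. By (10), it is at most $Cn\sigma r$ for $r\ge\sigma$, and at most $Cnr^2$ for $\sigma^2\le r\le\sigma$. By (9), it is at most $C(1+nr^{3/2})$ for smaller $r$. Summing over dyadic $r\ge\delta$ gives
$$\sum_{q'\ne q\ \text{active}}\frac1{d(q-q')}\le Cn\sigma\log n . \tag{11}$$

Call an active point *central* if $|s_q|,|r_q|\le1/4$. Put $w=\kappa M/(n\sigma\log n)$, with $\kappa$ a small constant. We say that $b\in[-1,1]$ is *good* for a central point $q$ if $|a_q(b)-a_{q'}(b)|\ge2w$ for all other active $q'$ in the same strip.

Suppose that $q'$ violates this condition for some $b$. The coefficients $(a_q(b),b)$ are admissible, and the corresponding waveform satisfies
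$$\psi_q+H(\theta_q)=\zeta_q,\qquad |\psi_{q'}+H(\theta_{q'})-\zeta_{q'}|\le2w\sigma\le\delta/2 .$$
Since $H$ is $K$-Lipschitz, $d(q-q')\le K\|\theta_q-\theta_{q'}\|+\delta/2$. Hence $|s_q-s_{q'}|\ge Md(q-q')/(2K)$. The values of $b$ excluded by $q'$ therefore have measure at most $8Kw/(Md(q-q'))$. By (11), if $\kappa$ is small, the good values have measure at least one.

For central $q$ define
$$E_q=\{(a,b):\ b\text{ is good for }q,\ |a-a_q(b)|<w\}\subset[-1,1]^2 .$$
Within a strip these sets are disjoint, and each has area at least $2w$. The reflection $a\mapsto2a_q(b)-a$ preserves $E_q$ and its area. It changes the symbol of $q$ and no other symbol. Extending these reflections by the identity gives an area-preserving involution of the square, one for each strip.

Let $\mathcal G$ be generated by $p$, the coefficients of the other levels, and the orbit of each pair $(a,b)$ under its involution. This proves the first assertion.

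For the second, fix a window, an orbit and $u\in U$. In each strip, the region
$$|s|\le1/4,\qquad \|\psi+\tilde H(\theta)-u\|\le\sigma/4$$
contains at least $c/(M\sigma)$ disjoint squares of side $\sigma/(8K)$. By (10), it contains at least $c\ell\sigma/M$ points of the window, all of them central. The strip therefore supplies a coin of the required kind with probability at least $cw\ell\sigma/M\ge cM^{-1/2}/\log n$.

The $M$ strips are independent. By Chernoff's bound, fewer than $M^{1/4}$ of them succeed with probability at most $\exp(-M^{1/4})$. A union bound over the $O(n)$ choices finishes the proof. ∎

### B. Loss of memory

Given $\mathcal G$, the sequence $y_t$ is a Markov chain. Each $y_t$ is uniform even when all the coins are known. Consequently every increment of $S$ has conditional mean zero.

A coin at an integer $k+1\in\Lambda$ gives the transition matrix $(\Pi_k+\Pi_{k+1})/2$. By ii), $\Pi_k^{-1}\Pi_{k+1}=\rho^{-k}\gamma\rho^k$ is a cycle of length $Q$. This matrix therefore has Euclidean norm at most $\cos(\pi/Q)$ on vectors of zero sum. All other steps are permutations.

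On the event in Lemma 2, the chain thus forgets its state in $\ell$ steps, up to an error $\sqrt Q\,[\cos(\pi/Q)]^{M^{1/4}}$ in total variation. We obtain the following property.

(F) *Given $\mathcal G$, portions of the process separated by at least $\ell$ steps can be replaced by independent copies, outside an event of total probability $O(n^{-100})$.*

Since $|S_n|\le Cn$, this exceptional event is negligible in every estimate below.

**Lemma 3.** *The quantity $\nu(n)=\max\bigl(1,\max_{k\le n}\|S_k\|_4/\sqrt k\bigr)$ satisfies*
$$\nu(n)\le\exp\bigl(C(\log n)^{1/3}\bigr)=M(n)^{o(1)} .$$

*Proof.* For large $k$, cut $[0,k)$ into blocks of lengths between $\ell(k)$ and $2\ell(k)$. By (F), the even blocks may be treated as conditionally independent and centred, and so may the odd blocks. The conditional Marcinkiewicz–Zygmund inequality, followed by Minkowski's inequality and stationarity, gives $\|S_k\|_4\le C\sqrt k\,\nu(2\ell(k))$. Hence
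$$\nu(n)\le C\,\nu\bigl(ne^{-c(\log n)^{2/3}}\bigr).$$
Each iteration lowers $(\log n)^{1/3}$ by at least a fixed amount, so $O((\log n)^{1/3})$ iterations suffice. ∎

## V. Diffusion at large scales

### A. The diffusion coefficient

Throughout this section $L$ is a power of two. For fixed $H$, define
$$\Gamma_L(p)=L^{-1}\langle S_L^2\rangle,\qquad \Delta_L(p)=L^{-1}\langle S_{0,L}\,S_{L,2L}\rangle .$$
Both have $L^2$ norm at most $\nu(L)^2$, and
$$\Gamma_{2L}(p)=\tfrac12\bigl[\Gamma_L(p)+\Gamma_L(p+L\omega)\bigr]+\Delta_L(p). \tag{12}$$

**Lemma 4.** *The integrals $\int\Gamma_L\,dp$ converge almost surely and in $L^2$ to a limit $2D(H)$. For large $L$, uniformly in $k\ge1$,*
$$\Bigl\|\frac1k\sum_{i<k}\Gamma_L(p+iL\omega)-2D\Bigr\|_2\le M(L)^{-c}+k^{-1/2}M(L)^{o(1)} . \tag{13}$$

*Proof.* Apply (F) with $n=2L$. Only the $\ell=\ell(2L)$ steps on either side of time $L$ contribute to the conditional mean of the cross term:
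$$L\,\mathbb E[\Delta_L\mid\mathcal G]=\mathbb E[S_{L-\ell,L}\,S_{L,L+\ell}\mid\mathcal G]+O_{L^2}(L^{-10}). \tag{14}$$
Thus $\|\mathbb E[\Delta_L\mid\mathcal G]\|_2\le M(L)^{-1/2+o(1)}$. If $e$ is $2L$-separated, then $\Delta_L(p)$ and $\Delta_L(p+e)$ depend on disjoint sets of coins. Therefore
$$\bigl|\mathbb E[\Delta_L(p)\Delta_L(p+e)]\bigr|\le M(L)^{-1+o(1)} . \tag{15}$$

The shifts that are not separated have measure $O(L^{-1/2})$. Integrating over $e$ gives $\|\int\Delta_L\,dp\|_2\le M(L)^{-1/2+o(1)}$. This is summable over dyadic $L$. By (12) the limit $2D$ exists, and
$$\Bigl\|\int\Gamma_L\,dp-2D\Bigr\|_2\le M(L)^{-1/3}. \tag{16}$$

Next consider the shifts $2iL\omega$ with $|i|<k$. By (9), at most $C(1+kL^{-1/8})$ integers $|t|\le2(k+1)L$ satisfy $d(t\omega)<(2L)^{-3/4}$. Each prevents at most two of these shifts from being separated. Expanding the square and using (15), we obtain
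$$\Bigl\|\frac1k\sum_{i<k}\Delta_L(p+2iL\omega)\Bigr\|_2\le M(L)^{-1/2+o(1)}+Ck^{-1/2}\nu(L)^2 . \tag{17}$$

Let $L_0$ be the largest power of two not exceeding $L^{1/50}$, so that $M(L_0)\ge M(L)^c$. Iterate (12) down to $L_0$. The average in (13) becomes an average of $kL/L_0$ values $\Gamma_{L_0}(p+iL_0\omega)$, plus an average of $kL/(2L')$ values of $\Delta_{L'}$ for each dyadic $L_0\le L'<L$. By (17), the latter averages together obey the bound in (13).

It remains to treat $\Gamma_{L_0}$. This function is bounded by $CL_0$. A shift by $e$ changes one of the first $L_0$ symbols only on a set of $p$ of measure $O(L_0|e|)$. Its Fourier modes above frequency $T=L^{1/5}$ therefore have total squared mass $O(L_0^3/T)$. By (8), averaging multiplies each remaining nonzero mode by at most $C(L_0T)^{5/2}L_0/L$. Hence the average differs from $\int\Gamma_{L_0}\,dp$ by $O(L^{-c})$ in $L^2(dp)$. Now apply (16) at scale $L_0$. ∎

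### B. Convergence to Brownian motion

Put $W_n(s)=S_{\lfloor ns\rfloor}/\sqrt n$. Let $\Psi$ be a function on Skorokhod space that is bounded by one and has Lipschitz constant one. Write $\bar\Psi(D)=\mathbb E_B\Psi(\sqrt{2D}\,B)$, where $\mathbb E_B$ averages over $B$ alone. We first show that, for $\mathcal G$ as in Lemma 2,
$$\mathbb E\,\bigl|\mathbb E[\Psi(W_n)\mid\mathcal G]-\bar\Psi(D)\bigr|\le M^{-c},\qquad M=M(n). \tag{18}$$

We use Bernstein's method of blocks. Choose $L\in(\frac12nM^{-1/8},\,nM^{-1/8}]$, so that $M(L)=M^{1-o(1)}$. Set $m=\lfloor n/L\rfloor$ and $\nu=\nu(n)$, and let $Y_i=S_{iL+\ell,(i+1)L}$ for $i<m$.

Dyadic chaining gives $\|\max_{k\le L}|S_k|\|_4\le C\nu\sqrt L$. The uniform distance between $W_n(s)$ and $n^{-1/2}\sum_{i<\lfloor ns/L\rfloor}Y_i$ therefore has $L^4$ norm at most
$$C\nu\,n^{-1/2}\bigl(m\sqrt\ell+m^{1/4}\sqrt L\bigr)\le M^{-c}.$$

By (F), the $Y_i$ may be treated as conditionally independent. Sakhanenko's theorem [18] states that independent centred variables $Y_i$ can be coupled to independent centred Gaussians $Y_i'$ of the same variances so that
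$$\mathbb E\max_k\Bigl|\sum_{i<k}(Y_i-Y_i')\Bigr|^4\le C\sum_i\mathbb EY_i^4,$$
with $C$ absolute. Apply this given $\mathcal G$, and note that $n^{-2}\sum_i\mathbb EY_i^4\le\nu^4/m$. Up to $M^{-c}$ in $L^1$, the conditional expectation in (18) thus equals $\mathbb E_B\Psi(B\circ\tau)$, where
$$\tau(s)=n^{-1}\sum_{i<\lfloor ns/L\rfloor}\mathbb E[Y_i^2\mid\mathcal G].$$

To identify this clock, put $A_k=(L/n)\sum_{i<k}\Gamma_L(p+iL\omega)$ for $k\le m$. We have three estimates:

- Lemma 4 gives $\|A_k-2DkL/n\|_2\le M^{-c}$.
- The terms of $A_k$ depend on disjoint sets of coins, so $\|A_k-\mathbb E[A_k\mid\mathcal G]\|_2\le\nu^2m^{-1/2}$.
- Removing the first $\ell$ steps of each block gives $\|\mathbb E[A_k\mid\mathcal G]-\tau(kL/n)\|_2\le C\nu^2\sqrt{\ell/L}$.

Hence $\|\tau(s)-2Ds\|_2\le M^{-c}$ for each $s$. Both clocks are monotone. Evaluating them at $\lceil M^{c/2}\rceil$ equally spaced points shows that $\eta=\sup_s|\tau(s)-2Ds|$ satisfies $\mathbb E\eta\le CM^{-c/2}$.

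The Brownian modulus of continuity gives
$$|\mathbb E_B\Psi(B\circ\tau)-\bar\Psi(D)|\le C(1+D)\eta^{1/3}.$$
Since $D\in L^2$, Hölder's inequality proves (18).

We now remove the average over $H$ and $\theta$ by comparing two copies of the process, a device familiar from random walks in random environments [19]. Let
$$Z(p)=\langle\Psi(W_n)\rangle-\bar\Psi(D).$$
By (18), $Z$ is the sum of a bounded term of $L^1$ norm at most $M^{-c}$ and a conditionally centred function of the coins on the orbit of $p$. For an $n$-separated shift $e$, the two centred terms are conditionally independent. Therefore $|\mathbb E[Z(p)Z(p+e)]|\le CM^{-c}$.

Take shifts of the form $e=(e_1,0)$. By (8), at most $C(1+n\delta^{2/5})$ integers $|t|<n$ have $\|t\alpha\|<\delta=n^{-3/4}$. Each excludes a set of $e_1$ of measure $O(\delta)$. The shifts that are not separated thus have measure $O(n^{-1/20})$, and
$$\mathbb E\Bigl(\int_0^1Z(\psi,\theta)\,d\psi\Bigr)^2\le CM^{-c}+Cn^{-1/20}.$$

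This bound is summable along $n_k=\lfloor e^{\sqrt k}\rfloor$. Apply the Borel–Cantelli lemma to a countable convergence-determining family of functions $\Psi$. For almost every $(H,\theta)$, we obtain $W_{n_k}\Rightarrow\sqrt{2D}\,B$. Since $n_{k+1}/n_k\to1$ and the limit is continuous, the convergence holds along all $n$. Together with (7) and Lemma 1, this proves (a).

For (b), fix a typical $H$ and average over $x_0$ and $\theta$. Along powers of two, $S_L/\sqrt L$ converges in law and its second moment converges to that of the limit. Its squares are therefore uniformly integrable. The binary expansion of $n$ expresses $S_n/\sqrt n$ as a combination of copies of these variables, with coefficients of bounded sum. Hence $S_n^2/n$ is uniformly integrable as well, and its mean tends to $2D$. Lemma 1 completes the proof of (b).

### C. Is the diffusion coefficient positive?

Let $E_n=\mathbb ES_n^2$. Lemma 4 gives $E_L/L\to2\,\mathbb ED$, and the binary expansion then gives $E_n\le Cn$. We compare a lower bound on $E_n$ with the upper bound that would follow from $\mathbb ED=0$.

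Let $u_*\ne0$ be the fractional part of $Qx_*$. The coins at points of $u_*+\mathbb Z$ do not change $\lfloor\varphi_t\rfloor$, so they do not affect the sequence $y_t$. Condition on $\mathcal G$, on $y_0$ and on all other coins. Each remaining coin changes a single term of $S_n$, by a jump of $V^\circ$, and adds a quarter of the squared jump to the conditional variance. By iii) and the uniformity of $y_t$, the average of this square over $y_0$ is a positive constant. Lemma 2 therefore gives
$$E_n\ge cM(n)^{1/4}\ge\exp\bigl(c(\log n)^{2/3}\bigr)\qquad\text{for large }n. \tag{19}$$

Suppose now that $\mathbb ED=0$. By (14) and the Cauchy–Schwarz inequality, $L|\mathbb E\Delta_L|\le E_{\ell(2L)}+1$ for large $L$. Summing (12) from $L$ to infinity gives
$$E_L\le\sum_{i\ge0}2^{-i}\bigl(E_{\ell(2^{i+1}L)}+1\bigr). \tag{20}$$

For $\mu>0$ put $\Phi_\mu(n)=e^{\sqrt{\log n}}+\mu n$ and $\kappa_\mu=\sup_nE_n/\Phi_\mu(n)<\infty$. We claim that, for all $L\ge L_1$, with $L_1$ independent of $\mu$,
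$$\sum_{i\ge0}2^{-i}\,\Phi_\mu\bigl(\ell(2^{i+1}L)\bigr)\le(\log L)^{-3}\,\Phi_\mu(L). \tag{21}$$

The linear part of $\Phi_\mu$ contributes at most $4\mu L\sum_iM(2^{i+1}L)^{-1/2}\le\mu LM(L)^{-1/3}$. For the other part, split the sum at $2^i=M(L)^{1/4}$.

- Below this value, $\ell(2^{i+1}L)\le4LM(L)^{-1/4}$. These terms total at most $2e^{\sqrt{\log L}}e^{-c(\log L)^{1/6}}$.
- Above it, each term is at most $C2^{-i/2}e^{\sqrt{\log L}}$. These terms total at most $CM(L)^{-1/8}e^{\sqrt{\log L}}$.

This proves (21). Enlarge $L_1$ so that the sum of $(\log L)^{-3/2}$ over dyadic $L\ge L_1$ is at most $1/2$. The binary expansion of $n$, together with (20) and (21), yields
$$\sqrt{E_n}\le\sum_{L\le n}\sqrt{E_L}\le C\log(2n)+\tfrac12\sqrt{\kappa_\mu\Phi_\mu(n)} .$$
Dividing by $\sqrt{\Phi_\mu(n)}$ and taking the supremum shows that $\kappa_\mu$ is bounded independently of $\mu$. Letting $\mu\to0$ gives $E_n\le Ce^{\sqrt{\log n}}$, which contradicts (19). Hence $\mathbb ED>0$. This proves (c) and completes the proof of the theorem. ∎

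## VI. Discussion and conclusions

The theorem strengthens the conclusion of Refs. [3,4]. Diffusion without chaos is proved in the limit of infinite time, and it extends from the mean square displacement to the law of the whole path. It requires neither spatial disorder nor a long period, and there is no drift and no ballistic crossover. The force can be arbitrarily small, and arbitrarily close to a pure cosine together with all its derivatives.

The proof also gives a precise form to the two ingredients proposed in Ref. [4].

- The finite-size instability acts through grazing passages. In a time $n$, only $n^{o(1)}$ of them are needed to erase the memory of the internal state many times over.
- Trapping is prevented by invertibility and by the cycle condition ii), which makes every such passage at an integer level mix all $Q$ states. Proposition 1 shows that disorder and forcing alone do not suffice.

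There is a consequence for data analysis. Any bounded continuous statistic of the rescaled path has the same limiting law as for a Wiener process, although the entropy of the system is zero and its tangent dynamics is bounded.

The result has limits. Our staircases are invertible variants of those simulated in Refs. [3,4]. The exact cosine is not covered, because we use the freedom to perturb the waveform at all scales. Convergence holds for almost every waveform (5), but we prove $D>0$ only for a set of positive probability. Finally, we do not compute $D$. Whether it approaches the value for the chaotic map (2) as the steps are refined remains open.
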